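\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Imn}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\title[A short proof of scattering for the cubic NLS]{A short proof of global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Su and Zhao that the defocusing cubic Schr\"odinger equation on $\R^3$ is globally well posed and scatters in $H^s$ for every $s>\frac12$. The main step is a linear Kato smoothing estimate for weights that are $\frac12$-H\"older continuous in time with values in $L^2$. An energy bound makes the solution itself such a weight. The theorem then follows from Duhamel's formula and a downward induction on frequency.
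\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Consider the initial value problem
\begin{equation}\label{eq:NLS}
 (\ii\partial_t+\Delta)u=F(u):=|u|^2u,\qquad u(0)=u_0\in H^s(\R^3).
\end{equation}
The symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the $\dot H^{1/2}$ norm of the datum, and the local theory covers $s\ge\frac12$; see \cite{CW}. Smooth solutions conserve the $L^2$ norm and the energy
\[
 E(u)=\frac12\|\nabla u\|_2^2+\frac14\|u\|_4^4.
\]
Ginibre and Velo \cite{GV} proved scattering in $H^1$. The first global result below $H^1$ is due to Bourgain \cite{Bourgain}, who reached $s>\frac{11}{13}$ by Fourier truncation. Colliander, Keel, Staffilani, Takaoka and Tao lowered this to $s>\frac56$ with the $I$-method \cite{CKSTT02}, and obtained scattering for $s>\frac45$ from their interaction Morawetz inequality \cite{CKSTT04}. Dodson \cite{Dodson13} and Su \cite{Su} improved the range to $s>\frac57$ and $s>\frac{49}{74}$. The full range $s>\frac12$ was settled by Dodson \cite{Dodson19} for radial data and by Su and Zhao \cite{SZ} in general. At $s=\frac12$, Kenig and Merle \cite{KM} showed that solutions bounded in $\dot H^{1/2}$ scatter.

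\subsection{The long-time obstruction}
If the energy below frequency $N$ is under control, the Morawetz inequality bounds the $L^4_{t,x}$ norm only by a power of $N$. An argument that works on intervals where this norm is small pays that power when it adds up the energy increments. To approach $s=\frac12$, one needs to estimate the interaction of high and low frequencies on the whole time axis at once.

For radial data the low frequencies stay near the origin, and Dodson \cite{Dodson19} uses local smoothing there. In general they move. Su and Zhao \cite{SZ} follow them with a nonlinear interaction identity between the high-frequency mass and the low-frequency energy. That identity requires angular and longitudinal localization, and it produces commutators and quartic and sextic errors. Comparable frequencies need a separate forced Morawetz estimate.

We show that no such identity is needed. The only fact we use about the motion of the low-frequency part $U$ is the elementary inequality
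\begin{equation}\label{eq:introholder}
 \|U(t)-U(t')\|_2^2\lesssim(\text{energy})\cdot|t-t'|.
\end{equation}
In three dimensions this is enough for a linear smoothing estimate with a logarithmic loss.

\subsection{Main result}
Solutions are understood in the sense of Duhamel's formula.

\begin{theorem}[Su--Zhao \cite{SZ}]\label{thm:main}
Let $s>\frac12$. For each $u_0\in H^s(\R^3)$, problem \eqref{eq:NLS} has a unique solution in $C(\R;H^s)\cap L^2_{\rm loc}(\R;W^{s,6})$. If $\|u_0\|_{H^s}\le M$, then
\begin{equation}\label{eq:uniform}
 \|u\|_{L^\infty(\R;H^s)}+\|u\|_{L^2(\R;W^{s,6})}\le C(s,M).
\end{equation}
There are $u_\pm\in H^s$ such that $\|u(t)-e^{\ii t\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$. On bounded subsets of $H^s$, the map $u_0\mapsto u$ is Lipschitz for the norm in \eqref{eq:uniform}, and the maps $u_0\mapsto u_\pm$ are Lipschitz into $H^s$.
\end{theorem}

The proof relies only on the classical results listed in Section~\ref{sec:classical}. It uses no $I$-operator, no bilinear Strichartz or bilinear virial estimate, no multilinear dyadic summation, and no continuity argument in time. Like \cite{SZ}, it does not reach $s=\frac12$.

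\subsection{Proof strategy}
Take a Schwartz datum and $s=\frac12+2\eps<1$. Initially the energy of $P_{\le H}u$ is $O(H^{1-4\eps})$. Let $N$ be the frequency from which on the weaker bound $H^{1-2\eps}$ holds for all $t\ge0$. Energy conservation shows that $N$ is finite. We bound it in terms of $s$ and $\|u_0\|_{H^s}$ by following a single quantity,
\[
 B(R)=\sup_y\|u(t,x+y)\,P_{>R}u(t,x)\|_{L^2_{t,x}}.
\]

\noindent\textbf{1. Truncated energy.} For $H\gtrsim N$, the energy of $P_{\le H}u$ changes by $O(H^2B(H/32)^2)$ over all time.

\noindent\textbf{2. Weighted smoothing.} For $H\gtrsim N$, multiplication by $u$ maps free waves of frequency $H$ into $L^2_{t,x}$, with norm at most a negative power of $H$. To prove this, rescale to $H=1$ and use \eqref{eq:introholder} to write the weight as a sum of step functions of time. Steps of length $\delta$ have squared $L^2$ norm $O(\delta)$. The Stein--Tomas theorem handles a single step. Two steps at distance $n\delta$ interact with strength $\delta\cdot(n\delta)^{-1}$, because spherical waves decay like $|x|^{-1}$. The sum over $n$ costs a logarithm.

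\noindent\textbf{3. Frequency recurrence.} Duhamel's formula now gives $B(R)\lesssim R^{-s}+R^{-\eps/2}B(R/16)$. A fixed number of iterations, starting from the Morawetz bound $B\lesssim N^{1/2}$, yields $B(R)\lesssim R^{-s}$. By the first step, the energy of $P_{\le N/2}u$ is $O(N^{1-4\eps})$. This contradicts the choice of $N$ unless $N\lesssim1$.

\begin{remark}[Sources of the ideas]
The almost conservation of a truncated energy goes back to \cite{Bourgain,CKSTT02}, and its combination with a long-time estimate proved by induction on frequency to \cite{Dodson19}. From \cite{SZ} we take the use of $L^2_{t,x}$ norms of translated products, the control of low frequencies by the energy with a logarithmic loss in the mass, and the idea of a recurrence that defeats a polynomial Morawetz bound. Wang \cite{Wang1,Wang2} works in two dimensions with the energy of $P_{\le N}u$ and with product norms close to $B$, which he estimates by bilinear virial identities. The counting of factors in Section~\ref{sec:energy} and the subtraction of the low-frequency nonlinearity in Section~\ref{sec:recursion} appear there too.

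Weighted $L^2$ estimates and their proof through the $|x|^{-1}$ bound on the resolvent kernel are due to Kato \cite{Kato}. For the connection with restriction theorems see Ruiz and Vega \cite{RV}. Bejenaru \cite{Bej} also obtains bilinear estimates from local smoothing and a refined mass norm of the low-frequency factor. Inequality \eqref{eq:introholder} is familiar from the construction of energy solutions \cite[Chapter~3]{Cazenave}. The dyadic decompositions in time in Section~\ref{sec:linear} are Kolmogorov's chaining and the Rademacher--Menshov decomposition; compare \cite{CK}. What is new, as far as we know, is Proposition~\ref{prop:linear} and the observation that it applies with the solution as the weight.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} defines $N$ and derives the basic bounds on the solution. Sections~\ref{sec:energy}, \ref{sec:linear} and~\ref{sec:recursion} carry out the three steps above. Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

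\subsection{Notation}
We write $S(t)=e^{\ii t\Delta}$, $\widehat f(\xi)=\int e^{-\ii x\cdot\xi}f\dd x$, $\ip fg=\int\bar fg\dd x$, and $\|f\|_p$ for the norm of $L^p(\R^3)$. The frequencies $H,L,N,R$ belong to $2^{\mathbb Z}$. Fix a real smooth function $q$ supported in $[\frac12,2]$ with $\sum_Hq(r/H)^2=1$ for $r>0$. Let $Q_H$ be the multiplier with symbol $q(|\xi|/H)$, and put
\[
 P_H=Q_H^2,\qquad P_{\le H}=\sum_{L\le H}P_L,\qquad P_{>H}=1-P_{\le H}.
\]
The symbol of $P_{\le H}$ equals $1$ for $|\xi|\le H$ and $0$ for $|\xi|\ge2H$.

An \emph{average} of $f(t,x)$ is a spatial convolution $\nu*f$, where $\nu$ is a time-independent complex measure whose total variation is bounded by an absolute constant. Translations and the operators $P_H$, $P_{\le H}$, $P_{>H}$, $H^{-2}\Delta P_{\le H}$ all produce averages.

Implicit constants may depend on $q$, $s$ and $M$, but never on the datum or on a frequency. Spacetime norms in Sections~\ref{sec:prelim}--\ref{sec:recursion} are over $[0,\infty)\times\R^3$ unless another domain is shown.

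\section{Preliminary estimates}\label{sec:prelim}
\subsection{Classical results}\label{sec:classical}
Besides the Sobolev and Bernstein inequalities, we use the following facts.
\begin{enumerate}
\item The Stein--Tomas theorem \cite[Chapter~IX]{Stein}:
\begin{equation}\label{eq:ST}
 \Big\|\int_{\mathbb S^2}e^{\ii x\cdot\omega}g(\omega)\dd\sigma(\omega)\Big\|_4\lesssim\|g\|_{L^2(\mathbb S^2)}.
\end{equation}
\item The endpoint Strichartz estimate \cite{KT}:
\begin{equation}\label{eq:KT}
 \|S(t)f\|_{L^2(\R;L^6)}\lesssim\|f\|_2.
\end{equation}
\item The Kato--Ponce inequality \cite[Theorem~1]{GO}: for $s>0$ and exponents in $(1,\infty)$ with $\frac1r=\frac1{a}+\frac1{b}=\frac1{c}+\frac1{d}$,
\begin{equation}\label{eq:KP}
 \|fg\|_{W^{s,r}}\lesssim\|f\|_{W^{s,a}}\|g\|_{b}+\|f\|_{c}\|g\|_{W^{s,d}}.
\end{equation}
\item A Schwartz datum has a global solution, which lies in $C^1(\R;H^n)$ for every $n$ and conserves mass and energy \cite{Cazenave,Tao}. It obeys the interaction Morawetz inequality \cite{CKSTT04}
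\begin{equation}\label{eq:Morawetz}
 \|u\|_{L^4_{t,x}}^4\lesssim\|u_0\|_2^2\,\sup_{t\ge0}\|u(t)\|_{\dot H^{1/2}}^2.
\end{equation}
\end{enumerate}

\subsection{Bounds for the solution}
Until the end of Section~\ref{sec:recursion}, let $\frac12<s<1$ and let $u$ be the solution with a Schwartz datum satisfying $\|u_0\|_{H^s}\le M$. Set
\[
 \eps=\frac{2s-1}4,\qquad k=\lceil4/\eps\rceil,\qquad N_*=16^{k+1},\qquad
 E_H=\sup_{t\ge0}E(P_{\le H}u(t)).
\]
Since $\|f\|_4^4\le\|f\|_3^2\|f\|_6^2\lesssim\|f\|_{\dot H^{1/2}}^2\|\nabla f\|_2^2$, we have
\begin{equation}\label{eq:initial}
 E(P_{\le H}u_0)\lesssim H^{2-2s}=H^{1-4\eps},\qquad H\ge1.
\end{equation}
Energy conservation gives $E_H\lesssim E(u_0)$ for all $H$. Hence there is a \emph{least} dyadic number $N\ge N_*$ such that
\begin{equation}\label{eq:Ndef}
 E_H\le H^{1-2\eps}\qquad\text{for all }H\ge N.
\end{equation}
We will prove that $N\lesssim1$. Note that $N_*$ depends only on $s$.

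\begin{lemma}\label{lem:bounds}
Let $H\ge N/N_*$ and $U=P_{\le H}u$. For $t,t'\ge0$,
\begin{gather}
 E(U(t))\lesssim H^{1-2\eps},\qquad\|U(t)\|_\infty\lesssim H^{1-\eps},\qquad\|P_{>H}u(t)\|_3\lesssim H^{-\eps},\label{eq:fixedtime}\\
 \|U(t)-U(t')\|_2^2\lesssim H^{1-2\eps}|t-t'|.\label{eq:holder}
\end{gather}
Moreover, $\|u\|_{L^4_{t,x}}^4\lesssim N$.
\end{lemma}
\begin{proof}
For $H\ge N$ the energy bound is \eqref{eq:Ndef}. For $H<N$ it follows from $U=P_{\le H}P_{\le N}u$ and $H\sim N$. Then $\|U\|_\infty\lesssim H^{1/2}\|\nabla U\|_2\lesssim H^{1-\eps}$. For $L>H$ we have $\|P_Lu\|_2\lesssim L^{-1}E_{2L}^{1/2}\lesssim L^{-1/2-\eps}$, so
\[
 \|P_{>H}u\|_3\lesssim\|P_{>H}u\|_{\dot H^{1/2}}\lesssim H^{-\eps}.
\]
This bound with $H=N$ and mass conservation give $\|u(t)\|_{\dot H^{1/2}}\lesssim N^{1/2}$. Thus \eqref{eq:Morawetz} proves the last assertion.

For \eqref{eq:holder}, fix $\phi=U(t)-U(t')$. At any time $\tau\ge0$, the equation $\partial_\tau U=\ii\Delta U-\ii P_{\le H}F(u)$ and the inequality $|F(u)|\lesssim|U|^3+|P_{>H}u|^3$ give
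\[
 |\ip\phi{\partial_\tau U}|
 \lesssim\|\nabla\phi\|_2\|\nabla U\|_2+\|\phi\|_4\|U\|_4^3+\|\phi\|_\infty\|P_{>H}u\|_3^3
 \lesssim H^{1-2\eps},
\]
by \eqref{eq:fixedtime}. Now integrate in $\tau$ from $t'$ to $t$.
\end{proof}

\subsection{The bilinear quantity}
Define
\[
 \|f\|_Y=\sup_{y\in\R^3}\|u(t,x+y)f(t,x)\|_{L^2_{t,x}},\qquad B(R)=\|P_{>R}u\|_Y.
\]
This seminorm is invariant under spatial translations. If $w$ is an average of $u$ and $g$ is an average of $f$, Minkowski's inequality therefore gives
\begin{equation}\label{eq:Y}
 \|wg\|_{L^2_{t,x}}+\|g\|_Y\lesssim\|f\|_Y.
\end{equation}
For $R'\ge2R$ we have $P_{>R'}=P_{>R'}P_{>R}$. Also $\|f\|_Y\le\|u\|_{L^4_{t,x}}\|f\|_{L^4_{t,x}}$. Together with Lemma~\ref{lem:bounds}, these facts yield
\begin{equation}\label{eq:coarse}
 B(R')\lesssim B(R)\lesssim N^{1/2}\qquad\text{for all }R'\ge R.
\end{equation}

\section{Almost conservation of the truncated energy}\label{sec:energy}
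The time derivative of the truncated energy vanishes to second order in the high-frequency part of the solution. This lets us bound it by $B^2$.

\begin{proposition}[Almost conservation]\label{prop:energy}
For $H\ge N/N_*$,
\[
 E_H\lesssim H^{1-4\eps}+H^2B(H/32)^2.
\]
\end{proposition}
\begin{proof}
Write $P=P_{\le H}$ and $U=Pu$. Since $\partial_tU=\ii(\Delta U-PF(u))$, we have $\frac{\dd}{\dd t}E(U)=\Phi(u)$, where
\begin{align}
 \Phi(f)&=\Imn\ip{\Delta Pf-F(Pf)}{\Delta Pf-PF(f)}\label{eq:Phi1}\\
 &=\Imn\ip{\Delta Pf}{F(Pf)}-\Imn\ip{\Delta P^2f}{F(f)}+\Imn\ip{F(Pf)}{PF(f)}.\label{eq:Phi2}
\end{align}
Put $v=P_{\le H/32}u$ and $h=u-v$. By \eqref{eq:initial}, it suffices to prove $\int_0^\infty|\Phi(u)|\dd t\lesssim H^2\|h\|_Y^2$. Substitute $f=v+h$ in \eqref{eq:Phi2} and expand into monomials.

\emph{Step 1: Terms with at most one factor $h$.} If $\widehat f$ is supported in $|\xi|\le H/3$, then $Pf=f$ and $PF(f)=F(f)$, so $\Phi(f)=0$ by \eqref{eq:Phi1}. In particular $\Phi(v)=0$. In a monomial with exactly one factor $h$, the other three or five frequencies have size at most $H/16$. Only the values of $\widehat h$ on $|\xi|\le5H/16$ can then contribute. We may thus replace $h$ by the function $\tilde h$ with Fourier transform $\mathbf 1_{|\xi|\le H/3}\widehat h$. The sum of these monomials is the coefficient of $\lambda$ in $\Phi(v+\lambda\tilde h)$, and this polynomial vanishes for all real $\lambda$.

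\emph{Step 2: The remaining quartic terms.} Up to conjugations, each is $H^2$ times the integral of a product of four averages of $u$, at least two of which are averages of $h$. Pair each of these two with one of the other factors. By Cauchy--Schwarz and \eqref{eq:Y}, the spacetime integral of the absolute value is $O(H^2\|h\|_Y^2)$.

\emph{Step 3: The remaining sextic terms.} Write the operator $P$ in $PF(f)$ as a convolution and fix the convolution variable. Up to conjugation and translation, we obtain three factors from $\{v,Ph\}$ and three from $\{v,h\}$, and at least two of the six involve $h$. Both $v=P_{\le H/32}U$ and $Ph=U-v$ are $O(H)$ in $L^\infty_{t,x}$ by \eqref{eq:fixedtime}. Mark two factors involving $h$, taking them from the second triple as far as possible. At least three of the unmarked factors are then $O(H)$. Estimate two of these in $L^\infty_{t,x}$ and treat the four factors that are left as in Step 2. The result is again $O(H^2\|h\|_Y^2)$.
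\end{proof}

\section{A weighted smoothing estimate}\label{sec:linear}
This section concerns only the linear equation, and its constants depend only on $q$. For $\Lambda\ge2$, call $W$ an \emph{$(H,\Lambda)$-weight} if $W=W_1+W_2$ with $W_1,W_2\in C([0,\infty);L^2)$ and, for all $t,t'\ge0$,
\begin{equation}\label{eq:weight}
\begin{aligned}
 \|W_1(t)\|_4&\le H^{1/4},&\qquad\|W_1(t)-W_1(t')\|_2^2&\le H|t-t'|,\\
 \|W_2(t)\|_3&\le1,&\|W(t)\|_2&\le\Lambda H^{-1/2}.
\end{aligned}
\end{equation}

\begin{proposition}[Weighted smoothing]\label{prop:linear}
If $W$ and $W'$ are $(H,\Lambda)$-weights, then
\begin{align}
 \|W\,S(t)Q_Hf\|_{L^2_{t,x}}&\lesssim(\log\Lambda)^2\|f\|_2,\label{eq:hom}\\
 \Big\|W(t)\int_0^tS(t-\tau)P_H\big[W'(\tau)g(\tau)\big]\dd\tau\Big\|_{L^2_{t,x}}&\lesssim(\log\Lambda)^4\|g\|_{L^2_{t,x}}.\label{eq:ret}
\end{align}
\end{proposition}

The substitution $W\mapsto H^{-1}W(H^{-2}t,H^{-1}x)$ turns an $(H,\Lambda)$-weight into a $(1,\Lambda)$-weight, and it preserves the best constants in both estimates. We therefore take $H=1$ and write $Q=Q_1$.

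\subsection{Free waves at unit frequency}
Let $G(t,z)$ be the convolution kernel of $S(t)Q^2$. Polar coordinates and the substitution $\lambda=|\xi|^2$ give
\begin{equation}\label{eq:kernel}
 G(t,z)=\frac1{(2\pi)^3}\int e^{\ii z\cdot\xi-\ii t|\xi|^2}q(|\xi|)^2\dd\xi
 =\frac1{4\pi^2|z|}\int_0^\infty e^{-\ii t\lambda}q(\sqrt\lambda)^2\sin(\sqrt\lambda\,|z|)\dd\lambda.
\end{equation}
The dispersive estimate and the trivial bound show that $|G(t,z)|\lesssim(1+|t|)^{-3/2}$.

\begin{lemma}\label{lem:free}
\textup{(a)} For a time-independent function $d\in L^4(\R^3)$,
\[
 \|d\,S(t)Qf\|_{L^2(\R\times\R^3)}\lesssim\|d\|_4\|f\|_2.
\]
\textup{(b)} If $I,I'$ are intervals of length $\delta$ at distance $r\ge\delta$, then for every $z\in\R^3$,
\[
 \Big\|\int_{I'}G(t-\tau,z)\varphi(\tau)\dd\tau\Big\|_{L^2_t(I)}\lesssim\frac1r\|\varphi\|_{L^2(I')}.
\]
\end{lemma}
\begin{proof}
(a) With $e_\rho(x)=\int_{\mathbb S^2}e^{\ii\rho x\cdot\omega}\widehat f(\rho\omega)\dd\sigma(\omega)$, we have
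\[
 S(t)Qf(x)=(2\pi)^{-3}\int_{1/2}^2e^{-\ii t\rho^2}q(\rho)\rho^2e_\rho(x)\dd\rho.
\]
Plancherel's theorem in $t$ gives $\int_\R|S(t)Qf(x)|^2\dd t\lesssim\int_{1/2}^2|e_\rho(x)|^2\dd\rho$. Multiply by $|d(x)|^2$ and integrate in $x$. By H\"older's inequality and \eqref{eq:ST}, the result is at most a constant times
\[
 \|d\|_4^2\int_{1/2}^2\|e_\rho\|_4^2\dd\rho
 \lesssim\|d\|_4^2\int_{1/2}^2\|\widehat f(\rho\,\cdot)\|_{L^2(\mathbb S^2)}^2\dd\rho
 \lesssim\|d\|_4^2\|f\|_2^2.
\]

(b) By the last expression in \eqref{eq:kernel}, convolution in time with $G(\cdot,z)$ is a Fourier multiplier whose symbol is $O(|z|^{-1})$. This settles the case $|z|>r/2$. If $|z|\le r/2$ and $|t|\ge r$, the gradient of the phase in the first integral satisfies $|z-2t\xi|\ge|t|/2$ on the support of $q(|\xi|)$. Two integrations by parts give $|G(t,z)|\lesssim|t|^{-2}\le r^{-2}$. The operator norm is then $O(\delta r^{-2})$, which is $O(r^{-1})$.
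\end{proof}

\subsection{Weights on a bounded interval}
We first treat step functions of time and then build a general weight from them.

\begin{lemma}\label{lem:step}
Let $I_1,\dots,I_n$ be consecutive intervals of length $\delta$. If $\|d_j\|_4\le2$ and $\|d_j\|_2^2\le\delta$ for every $j$, then
\[
 \sum_{j=1}^n\|d_j\,S(t)Qf\|_{L^2(I_j\times\R^3)}^2\lesssim\log(2+n)\|f\|_2^2.
\]
\end{lemma}
\begin{proof}
Define $T_j:L^2(\R^3)\to L^2(I_j\times\R^3)$ by $T_jf=d_jS(t)Qf$. Lemma~\ref{lem:free}(a) gives $\|T_j\|\lesssim1$. We have
\[
 T_jT_l^*g(t,x)=d_j(x)\int_{\R^3}\overline{d_l(y)}\int_{I_l}G(t-\tau,x-y)g(\tau,y)\dd\tau\dd y.
\]
If $|j-l|\ge2$, Minkowski's inequality and Lemma~\ref{lem:free}(b) yield
\[
 \|T_jT_l^*g(\cdot,x)\|_{L^2(I_j)}\lesssim\frac{|d_j(x)|}{\delta|j-l|}\int_{\R^3}|d_l(y)|\,\|g(\cdot,y)\|_{L^2(I_l)}\dd y.
\]
Apply Cauchy--Schwarz in $y$, take the $L^2_x$ norm, and use $\|d_j\|_2\|d_l\|_2\le\delta$. It follows that $\|T_jT_l^*\|\lesssim(1+|j-l|)^{-1}$ for all $j,l$. For $T=(T_1,\dots,T_n)$, Schur's test now gives $\|T\|^2=\|TT^*\|\lesssim\log(2+n)$.
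\end{proof}

\begin{lemma}\label{lem:local}
Let $W$ be a $(1,\Lambda)$-weight and $m\ge1$ an integer. If $I\subset[0,\infty)$ is an interval of length at most $2^m$, then
\[
 \|W\,S(t)Qf\|_{L^2(I\times\R^3)}\lesssim m^{3/2}\|f\|_2.
\]
\end{lemma}
\begin{proof}
By time translation we may take $I=[0,2^m)$. For $t\in I$ put $t_j=2^j\lfloor2^{-j}t\rfloor$, so that $t_m=0$ and $t_j-t_{j+1}\in\{0,2^j\}$. Then
\[
 W(t)=W_1(0)+\sum_{j=0}^{m-1}\big[W_1(t_j)-W_1(t_{j+1})\big]+\big[W_1(t)-W_1(t_0)+W_2(t)\big].
\]
Lemma~\ref{lem:free}(a) handles $W_1(0)$. The $j$th term of the sum is constant in time on dyadic intervals of length $\delta=2^j$, and by \eqref{eq:weight} it satisfies the hypotheses of Lemma~\ref{lem:step} with $n\le2^m$. So each of these $m$ terms contributes $O(m^{1/2}\|f\|_2)$. Finally, $W_1(t)-W_1(t_0)$ is bounded in $L^2$ and in $L^4$, hence in $L^3$. The last bracket is therefore $O(1)$ in $L^\infty_tL^3_x$, and H\"older's inequality with \eqref{eq:KT} bounds its contribution by $O(\|f\|_2)$.
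\end{proof}

\subsection{The retarded estimate}
\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The operator $\mathcal R$ in \eqref{eq:ret} has the operator-valued kernel $W(t)S(t-\tau)Q^2W'(\tau)$ on $\{0\le\tau<t\}$. The pointwise bound for $G$ gives
\begin{equation}\label{eq:dispersive}
 \|W(t)S(t-\tau)Q^2W'(\tau)\|_{L^2\to L^2}\lesssim\Lambda^2(1+|t-\tau|)^{-3/2}.
\end{equation}
Let $m\sim\log\Lambda$ be the least integer with $2^m\ge\Lambda^4$. We split the pairs $(\tau,t)$ into two sets.

\emph{Step 1: Very close or very distant times.} Consider the pairs that lie in one dyadic interval of length $2^{-m}$, or in two dyadic intervals of length $2^m$ that are neither equal nor adjacent. For these, $|t-\tau|\le2^{-m}$ or $|t-\tau|\ge2^m$. By \eqref{eq:dispersive} and Young's inequality, this part of $\mathcal R$ has norm $O(\Lambda^22^{-m/2})=O(1)$.

\emph{Step 2: Intermediate scales.} The other pairs form a disjoint union of squares $I'\times I$, in $2m+1$ families. For each $-m<j\le m$ there is one family in which $I'$ and $I$ are the left and right halves of a dyadic interval of length $2^j$. In the last family they are adjacent dyadic intervals of length $2^m$. The part of $\mathcal R$ on one square factors as $A_I(A'_{I'})^*$, where
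\[
 A_If=\mathbf 1_IW\,S(t)Qf,\qquad A'_{I'}f=\mathbf 1_{I'}\overline{W'}\,S(t)Qf.
\]
Its norm is $O(m^3)$ by Lemma~\ref{lem:local}. Within a family the intervals $I$ are pairwise disjoint, and so are the intervals $I'$. A whole family therefore has norm $O(m^3)$. Summing over the families proves \eqref{eq:ret}.

To obtain \eqref{eq:hom}, take $W'=\overline W$. The operator $Af=W\,S(t)Qf$ then satisfies $AA^*=\mathcal R+\mathcal R^*$.
\end{proof}

\section{Nonlinear estimates and frequency induction}\label{sec:recursion}
We return to the solution $u$ and use it as the weight in Proposition~\ref{prop:linear}.

\subsection{The recurrence}
\begin{proposition}\label{prop:recursion}
For $R\ge N/N_*$,
\begin{equation}\label{eq:recursion}
 B(R)\lesssim R^{-s}+R^{-\eps/2}B(R/16).
\end{equation}
\end{proposition}
\begin{proof}
Fix $H\ge2R$, and note that $H\ge2$.

\emph{Step 1: The solution is a weight.} Let $w$ be an average of $u$, and split it as $P_{\le H}w+P_{>H}w$. Lemma~\ref{lem:bounds} and mass conservation give
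\begin{align*}
 \|P_{\le H}w(t)\|_4&\lesssim H^{1/4-\eps/2},&\|P_{\le H}(w(t)-w(t'))\|_2^2&\lesssim H^{1-2\eps}|t-t'|,\\
 \|P_{>H}w(t)\|_3&\lesssim H^{-\eps},&\|w(t)\|_2&\lesssim1.
\end{align*}
Hence $cH^{\eps/2}w$ is an $(H,H)$-weight for some $c=c(s,M)>0$. We apply Proposition~\ref{prop:linear} and use $(\log H)^4\lesssim H^{\eps/2}$. Taking for $w$ an arbitrary translate of $u$, we find
\begin{equation}\label{eq:Ylinear}
 \|S(t)Q_Hf\|_Y\lesssim\|f\|_2,\qquad
 \Big\|\int_0^tS(t-\tau)P_H[w'g](\tau)\dd\tau\Big\|_Y\lesssim H^{-\eps/2}\|g\|_{L^2_{t,x}}
\end{equation}
for every average $w'$ of $u$.

\emph{Step 2: Duhamel's formula.} Put $v=P_{\le H/16}u$ and $h=u-v$. The frequencies of $F(v)$ have size at most $3H/8$, so $P_HF(v)=0$. Moreover,
\[
 F(u)-F(v)=ug_1+vg_2,\qquad g_1=u\bar h+\bar vh,\qquad g_2=\bar vh.
\]
By \eqref{eq:Y} and \eqref{eq:coarse}, both $g_1$ and $g_2$ have $L^2_{t,x}$ norm $O(B(R/16))$. Apply \eqref{eq:Ylinear} to
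\[
 P_Hu(t)=S(t)Q_H(Q_Hu_0)-\ii\int_0^tS(t-\tau)P_H[ug_1+vg_2](\tau)\dd\tau.
\]
Since $\|Q_Hu_0\|_2\lesssim H^{-s}$, this gives
\[
 \|P_Hu\|_Y\lesssim H^{-s}+H^{-\eps/2}B(R/16).
\]
The series $\sum_{H\ge2R}P_Hu$ converges to $P_{>R}u$ in $L^4_{t,x}$, and hence in $Y$. Summing over $H$ proves \eqref{eq:recursion}.
\end{proof}

\subsection{Frequency induction}
\begin{proposition}\label{prop:apriori}
We have $N\lesssim1$ and $\|u\|_{L^4_tL^6_x}\lesssim1$.
\end{proposition}
\begin{proof}
Let $R\ge N/64$. By the choice of $N_*$, we may apply \eqref{eq:recursion} at each of $R,R/16,\dots,R/16^{k-1}$. The number $k$ depends only on $s$, and $k\eps/2\ge2$. Using \eqref{eq:coarse} at the end, we obtain
\begin{equation}\label{eq:Bfinal}
 B(R)\lesssim R^{-s}+R^{-k\eps/2}N^{1/2}\lesssim R^{-s},\qquad R\ge N/64.
\end{equation}
Suppose that $N>N_*$. Since $N$ is minimal, the inequality in \eqref{eq:Ndef} fails at $H=N/2$. Proposition~\ref{prop:energy} and \eqref{eq:Bfinal} then give
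\[
 (N/2)^{1-2\eps}<E_{N/2}\lesssim N^{1-4\eps}+N^{2-2s}=2N^{1-4\eps}.
\]
Thus $N\lesssim1$ in all cases.

By Bernstein's inequality and Lemma~\ref{lem:bounds}, $\|P_{\le2N}u\|_{L^4_tL^6_x}\lesssim N^{1/4}\|u\|_{L^4_{t,x}}\lesssim1$. For $H\ge4N$, the function $P_Hu$ is an average of both $u$ and $P_{>H/4}u$. Hence \eqref{eq:Y} and \eqref{eq:Bfinal} yield
\[
 \|P_Hu\|_{L^4_tL^6_x}\lesssim H^{1/4}\|(P_Hu)^2\|_{L^2_{t,x}}^{1/2}\lesssim H^{1/4}B(H/4)^{1/2}\lesssim H^{1/4-s/2}=H^{-\eps}.
\]
The sum over $H$ converges.
\end{proof}

\section{Global existence and scattering}\label{sec:completion}
The passage from a critical spacetime bound to Theorem~\ref{thm:main} is standard, and we include it for completeness. Now let $s>\frac12$ be arbitrary. For an interval $J$, set
\[
 X(J)=(C\cap L^\infty)(J;H^s)\cap L^2(J;W^{s,6}),\qquad Z(J)=L^4(J;L^6).
\]
Interpolation and Sobolev embedding give $X(J)\subset L^4(J;W^{s,3})\subset Z(J)$, uniformly in $J$. For $t_0\in J$, the estimate \eqref{eq:KT} and Minkowski's inequality give
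\begin{equation}\label{eq:Xlinear}
 \|f\|_{X(J)}\lesssim\|f(t_0)\|_{H^s}+\|(\ii\partial_t+\Delta)f\|_{L^1(J;H^s)}.
\end{equation}
Two applications of \eqref{eq:KP} and H\"older's inequality in time give
\begin{equation}\label{eq:trilinear}
 \|f_1f_2f_3\|_{L^1(J;H^s)}\lesssim\sum_{j=1}^3\|f_j\|_{L^2(J;W^{s,6})}\prod_{l\ne j}\|f_l\|_{Z(J)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Schwartz data.} Let $u_0$ be Schwartz with $\|u_0\|_{H^s}\le M$. Apply Proposition~\ref{prop:apriori}, at regularity $\min\{s,\frac34\}$, to $u(t)$ and to $\overline{u(-t)}$. This gives $\|u\|_{Z(\R)}\lesssim1$. Divide $\R$ into $O(1)$ intervals on which the $Z$ norm is at most a small constant $\eta$. On a compact subinterval $J$ of one of them, $\|u\|_{X(J)}$ is finite, and \eqref{eq:Xlinear} and \eqref{eq:trilinear} give
\[
 \|u\|_{X(J)}\lesssim\|u(t_0)\|_{H^s}+\eta^2\|u\|_{X(J)},\qquad t_0\in J.
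\]
Absorb the last term and move through the intervals starting from $t=0$. We conclude that $\|u\|_{X(\R)}\le C(s,M)$.

\emph{Step 2: Differences.} Let $u,\tilde u$ be any two solutions on an interval $J\ni0$ with $X(J)$ norms at most $K$. Divide $J$ into $O_{K,\eta}(1)$ intervals $J'$ on which both solutions have norm at most $\eta$ in $Z(J')\cap L^2(J';W^{s,6})$. By \eqref{eq:trilinear},
\[
 \|F(u)-F(\tilde u)\|_{L^1(J';H^s)}\lesssim\eta^2\|u-\tilde u\|_{X(J')}.
\]
For small $\eta$, the same absorption and iteration yield
\begin{equation}\label{eq:Lipschitz}
 \|u-\tilde u\|_{X(J)}+\|F(u)-F(\tilde u)\|_{L^1(J;H^s)}\le C(s,K)\|u(0)-\tilde u(0)\|_{H^s}.
\end{equation}
Taking $J$ compact proves uniqueness in the stated class.

\emph{Step 3: General data.} Approximate $u_0$ in $H^s$ by Schwartz data of norm at most $M$. By Step 1 and \eqref{eq:Lipschitz}, the solutions converge in $X(\R)$ and their nonlinearities converge in $L^1(\R;H^s)$. The limit $u$ solves \eqref{eq:NLS} and satisfies \eqref{eq:uniform}. Since $F(u)\in L^1(\R;H^s)$, the function $S(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$, with limits
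\[
 u_\pm=u_0-\ii\int_0^{\pm\infty}S(-\tau)F(u(\tau))\dd\tau.
\]
The Lipschitz bounds for $u$ and $u_\pm$ follow from \eqref{eq:Lipschitz} with $J=\R$.
\end{proof}

\end{document}
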